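# Differentiability of the Hardy constant on domains of class $C^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $p\in\,]1,\infty[$, the $L^p$ Hardy constant of a bounded $C^1$ domain is a continuously Fréchet differentiable function of the $C^1$ diffeomorphism deforming the domain. No assumption is made on the value of the constant or on the existence of minimizers. The statement is false for Lipschitz domains, even if the boundary is $C^1$ except at two points. The main step is to show that on a $C^1$ domain a minimizer exists if and only if the constant is smaller than $((p-1)/p)^p$. We also obtain a Hadamard-type formula on arbitrary bounded domains with a spectral gap.

## 1 Introduction

Let $n\ge2$ and $p\in\,]1,\infty[$. Let $\Omega\subsetneq\mathbb R^n$ be a domain and $d=d_\Omega$ the distance to its boundary. The $L^p$ Hardy constant $H_p(\Omega)$ is the largest $c\ge0$ such that
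$$\int_\Omega|\nabla u|^p\ge c\int_\Omega\frac{|u|^p}{d^p}\qquad\text{for all }u\in C_c^\infty(\Omega).\tag{1.1}$$
We set $\alpha=(p-1)/p$ and $c_p=\alpha^p$. One has $H_p(\Omega)=c_p$ for convex domains, and $0<H_p(\Omega)\le c_p$ for bounded Lipschitz domains; see [MMP].

On bounded $C^2$ domains, (1.1) has a minimizer exactly when $H_p(\Omega)<c_p$ [MMP, MS]. Lamberti and Pinchover [LP] extended this to $C^{1,\gamma}$ domains, and [DPD] treats weighted inequalities in the same class. The non-existence proof in [LP] uses barriers built from a $p$-harmonic function which is $C^1$ up to the boundary and satisfies the Hopf lemma. Both properties can fail on $C^1$ domains.

The dependence of $H_p$ on the domain was studied by Barbatis and Lamberti [BL]. Their main theorem states that, for $\Omega$ of class $C^2$, the map $\phi\mapsto H_p(\phi(\Omega))$ is Fréchet differentiable in the $C^2$ norm on the set where $H_p(\phi(\Omega))<c_p$. It also gives a Hadamard-type formula. Paschalis [Pa] considered, for $p=2$, smooth domains, $C^1$ vector fields and the distance to a boundary submanifold, and proved Gateaux differentiability, again below the critical value. A possible relaxation of the regularity assumed in [BL] is pointed out in [LP]. These approaches rest on minimizers, so they do not apply when $H_p(\Omega)=c_p$, for instance to a ball.

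In this paper we remove the restriction on the value of the constant and find the natural regularity threshold. In **Theorem 12** we prove that, for every bounded $C^1$ domain, $\phi\mapsto H_p(\phi(\Omega))$ is continuously Fréchet differentiable on the whole set of $C^1$ diffeomorphisms. Differentiability holds even with respect to Lipschitz perturbations. In **Theorem 13** we show that $C^1$ cannot be replaced by Lipschitz, for any $n$ and $p$. For the Dirichlet Laplacian, a similar distinction between $C^1$ and Lipschitz boundaries was found by Kozlov and Thim [KT]. In **Theorem 10** we show that no regularity at all is needed in the presence of a spectral gap.

The main difficulty is to exclude minimizers when $H_p(\Omega)=c_p$. This is done in **Theorem 7**, which extends the dichotomy of [MMP, MS, LP] to all bounded $C^1$ domains. Boundary oscillations produce competing effects here. Indeed, Yessirkegenov [Y] recently showed that they can raise $H_p$ above $c_p$ when $p$ is close to $1$. We prove that, when the slope is small, the shortening of the distance caused by the oscillations outweighs all other terms by a logarithmic factor.

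Section 2 contains notation and general facts on the Hardy quotient. Section 3 deals with the existence of minimizers. The differentiability results are proved in Section 4, and the counterexample is given in Section 5.

## 2 Preliminaries

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $n$ and $p$. We write
$$R[u]=\frac{\int_\Omega|\nabla u|^p}{\int_\Omega|u|^p/d^p},\qquad Q[u]=\int_\Omega|\nabla u|^p-H_p(\Omega)\int_\Omega\frac{|u|^p}{d^p},$$
and call $u$ *normalized* if $\int_\Omega|u|^p/d^p=1$. On bounded domains, minimizers are sought in $W_0^{1,p}(\Omega)$, and we set
$$H_p^\infty(\Omega)=\lim_{r\to0}\ \inf\{R[u]:0\neq u\in C_c^\infty(\{X\in\Omega:d(X)<r\})\}.$$

We use two known facts on the equation
$$-\Delta_pu=\lambda u^{p-1}/d^p\quad\text{in }\Omega.\tag{2.1}$$
Non-negative non-zero weak solutions are positive and of class $C^1$, by the Harnack inequality and [Di]. Moreover, (2.1) has a positive solution whenever $\lambda\le H_p(\Omega)$ [PT, Theorem 2.3].

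We also use the standard inequality
$$\mathcal B(a,b):=|a|^p+(p-1)|b|^p-p|b|^{p-2}b\cdot a\ \ge\ c\,|a-b|^2(|a|+|b|)^{p-2}\tag{2.2}$$
for $a,b\in\mathbb R^n$. If $\chi_i\ge0$ are Lipschitz and $\sum\chi_i^p=1$, Minkowski's inequality gives
$$\Big(\sum\|\nabla(\chi_iu)\|_p^p\Big)^{1/p}\le\|\nabla u\|_p+\Big(\sum\|u\nabla\chi_i\|_p^p\Big)^{1/p}.\tag{2.3}$$

Let $\psi:\overline\Omega\to\mathbb R^n$ have Lipschitz constant $\operatorname{Lip}(\psi)<1$, and set $\Omega_\psi=(I+\psi)(\Omega)$. By a change of variables, $H_p(\Omega_\psi)$ is the infimum of $R_\psi[u]=N_\psi[u]/D_\psi[u]$, where
$$N_\psi[u]=\int_\Omega|\nabla u(I+\nabla\psi)^{-1}|^p\det(I+\nabla\psi),\qquad D_\psi[u]=\int_\Omega\frac{|u|^p}{d_\psi^p}\det(I+\nabla\psi),$$
and $d_\psi(X)=\min_{b\in\partial\Omega}|X-b+\psi(X)-\psi(b)|$. Since $|d_\psi-d|\le\operatorname{Lip}(\psi)\,d$, for small $\operatorname{Lip}(\psi)$ we have, as in [BL],
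$$|R_\psi[u]-R[u]|\le C\operatorname{Lip}(\psi)R[u].\tag{2.4}$$

Almost every $X\in\Omega$ has a unique nearest boundary point $\tau X$. Following [BL], we put
$$V[\psi](X)=d(X)^{-2}(X-\tau X)\cdot(\psi(X)-\psi(\tau X)),$$
$$L_u[\psi]=\int_\Omega\Big(|\nabla u|^p\operatorname{div}\psi-p|\nabla u|^{p-2}\nabla u\,\nabla\psi\,(\nabla u)^t\Big)+H_p(\Omega)\int_\Omega\frac{|u|^p}{d^p}\big(pV[\psi]-\operatorname{div}\psi\big).\tag{2.5}$$
For a linear functional $L$ we write $\|L\|=\sup\{|L[\psi]|:\operatorname{Lip}(\psi)\le1\}$. For $0\le\sigma\le1/3$ let
$$\Gamma_\sigma(X)=\{b\in\partial\Omega:|X-b|\le(1+3\sigma)d(X)\},\qquad\beta_\sigma(X)=\frac{\operatorname{diam}\Gamma_\sigma(X)}{d(X)}.$$
Then $\beta_\sigma\le4$, and $\beta_\sigma\to0$ almost everywhere as $\sigma\to0$.

**Lemma 1.** *Let $\operatorname{Lip}(\psi_0),\operatorname{Lip}(\psi_1)\le\sigma$ with $\sigma$ small, let $\omega=\psi_1-\psi_0$, and let $u$ be normalized. Then*
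$$\big|R_{\psi_1}[u]-R_{\psi_0}[u]-L_u[\omega]\big|\le C\operatorname{Lip}(\omega)\Big(Q[u]+\sigma R[u]+R[u]\int_\Omega\beta_\sigma\frac{|u|^p}{d^p}\Big).$$

*Proof.* Set $\epsilon=\operatorname{Lip}(\omega)$. Since $(1+\sigma)/(1-\sigma)\le1+3\sigma$, the minima defining $d_{\psi_i}(X)$ are attained in $\Gamma_\sigma(X)$. For $b\in\Gamma_\sigma(X)$, the mean value theorem gives
$$|X-b+\psi_1(X)-\psi_1(b)|-|X-b+\psi_0(X)-\psi_0(b)|=\nu\cdot(\omega(X)-\omega(b)),$$
where $|\nu-(X-\tau X)/d|\le C(\sigma+\beta_\sigma)$. Also $|\omega(b)-\omega(\tau X)|\le\epsilon\beta_\sigma d$. Hence
$$|d_{\psi_1}-d_{\psi_0}-d\,V[\omega]|\le C\epsilon(\sigma+\beta_\sigma)d.$$
It follows that $D_{\psi_1}-D_{\psi_0}$ equals $\int|u|^pd^{-p}(\operatorname{div}\omega-pV[\omega])$, up to an error at most $C\epsilon\int(\sigma+\beta_\sigma)|u|^pd^{-p}$.

The function $M\mapsto|a(I+M)^{-1}|^p\det(I+M)$ has second derivatives bounded by $C|a|^p$ near $M=0$. So $N_{\psi_1}-N_{\psi_0}$ equals the first integral in $L_u[\omega]$, up to $C\epsilon\sigma R[u]$. We conclude from
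$$R_{\psi_1}-R_{\psi_0}=\frac{N_{\psi_1}-N_{\psi_0}}{D_{\psi_1}}-R_{\psi_0}\frac{D_{\psi_1}-D_{\psi_0}}{D_{\psi_1}},$$
using $|D_{\psi_1}-1|\le C\sigma$, (2.4) and $R[u]=H_p(\Omega)+Q[u]$. $\square$

The next lemma is a version of the known principle that a spectral gap yields a minimizer; compare [MMP, LP].

**Lemma 2.** *Let $\Omega$ be bounded with $H_p(\Omega)>0$, and let $u_k\ge0$ be a normalized minimizing sequence.*

(i) *If $H_p(\Omega)<H_p^\infty(\Omega)$, there is a unique positive normalized minimizer $u$, and $u_k\to u$ in $W_0^{1,p}(\Omega)$.*

(ii) *If there is no minimizer, then $u_k\to0$ in $L^p(\Omega)$.*

*Proof.* Write $H=H_p(\Omega)$. Along a subsequence, $u_k\to u$ weakly in $W_0^{1,p}$ and strongly in $L^p$. Choose $\chi_1^p+\chi_2^p=1$ with $\chi_1=0$ on $\{d\le r/3\}$, $\chi_1=1$ on $\{d\ge2r/3\}$ and $|\nabla\chi_i|\le C/r$. By (2.3),
$$\limsup_k\big(Q[\chi_1u_k]+Q[\chi_2u_k]\big)\le\varepsilon(r):=\big(H^{1/p}+C\|u/d\|_{L^p(\{d<r\})}\big)^p-H,$$
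and $\varepsilon(r)\to0$ as $r\to0$. Both summands are non-negative, so lower semicontinuity gives $Q[\chi_1u]\le\varepsilon(r)$. Since $u/d\in L^p$, we have $\chi_1u\to u$ in $W_0^{1,p}$ as $r\to0$. Thus $Q[u]=0$, which proves (ii).

In case (i) there is $c'>0$ such that $Q[\chi_2u_k]\ge c'\int_{\{d<r/3\}}u_k^p/d^p$ for all small $r$. Hence $u$ is normalized and is a minimizer. Moreover $\|\nabla u_k\|_p\to\|\nabla u\|_p$, so the convergence is strong.

For uniqueness we use the argument of [BK]. If $u,v$ are positive normalized minimizers, then $w=((u^p+v^p)/2)^{1/p}$ is normalized and $|\nabla w|^p\le(|\nabla u|^p+|\nabla v|^p)/2$. Equality must hold, and this forces $\nabla u/u=\nabla v/v$. So $u=v$. $\square$

Now let $\Omega$ be bounded and of class $C^1$, and fix $\ell\in\,]0,1/4[$. Choose non-negative $\chi_0,\dots,\chi_N\in C_c^1(\mathbb R^n)$ with $\sum\chi_i^p=1$ on $\overline\Omega$ and $\operatorname{supp}\chi_0\subset\Omega$, as follows. For $i\ge1$, $\chi_i$ is supported in a ball $B_i$ centred on $\partial\Omega$. In $4B_i$, with suitable orthonormal coordinates $X=(x,y)\in\mathbb R^{n-1}\times\mathbb R$, the domain is $\{y>g(x)\}$ with $\operatorname{Lip}(g)\le\ell$. We call this an *$\ell$-partition*.

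**Lemma 3.** *In $\Omega\cap B_i$ put $t=y-g(x)$. Then $(1+\ell^2)^{-1/2}t\le d\le t$, and*
$$|b-(x,g(x))|\le C\sqrt{\sigma+\ell}\;t\qquad\text{for all }b\in\Gamma_\sigma(X).\tag{2.6}$$
*If $v\ge0$ is Lipschitz with compact support in $\Omega\cap B_i$, then*
$$\int\mathcal B\Big(\nabla v,\frac{\alpha v}t\mathbf e_n\Big)=\int|\nabla v|^p-c_p\int\frac{v^p}{t^p}.\tag{2.7}$$
*Moreover, $H_p^\infty(\Omega)\ge c_p$.*

*Proof.* The bounds on $d$ are elementary. If $b=(x',g(x'))\in\Gamma_\sigma(X)$, then $|x-x'|\le2t$, so $y-g(x')\ge(1-2\ell)t$. Thus $|x-x'|^2\le((1+3\sigma)^2-(1-2\ell)^2)t^2$, which gives (2.6). Identity (2.7) follows by integrating by parts in $y$.

If $u$ is supported in $\{d<r\}$ with $r$ small, then (2.3) and (2.7) give
$$\alpha(1+\ell^2)^{-1/2}\|u/d\|_p\le\|\nabla u\|_p+C'r\|u/d\|_p,$$
with $C'$ depending on the partition. Let $r\to0$ and then $\ell\to0$. $\square$

## 3 Existence of minimizers

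In this section $\Omega$ is any domain which coincides, in an open set $U$, with $\{y>g(x)\}$. Here $g:\mathbb R^{n-1}\to\mathbb R$ has a small Lipschitz constant $\ell$, and $U$ meets the graph of $g$.

Fix a non-zero $\eta_0\in C_c^\infty(\mathbb R^{n-1})$, $0\le\eta_0\le1$, such that the graph over its support lies in $U$. Put $\eta=\eta_0^m$ and $\zeta=\eta^2$, with an integer $m\ge\max\{p,p'\}$, where $p'=p/(p-1)$. Then
$$|\nabla\zeta|\le C'\min\{\zeta^{1/p},\zeta^{1/p'}\}\tag{3.1}$$
for some $C'$ depending on $\eta$.

Throughout, $t>0$ is small. Constants $C,c$ still depend only on $n,p$. **Constants implicit in $O(\cdot)$ may depend on all the data, but not on $t$.** For functions on $\mathbb R^{n-1}$ we write
$$\|F\|^2=\int\zeta|F|^2\,dx,\qquad[F]^2=\iint\zeta(x)\frac{|F(x)-F(x')|^2}{|x-x'|^n}\,dx\,dx'.$$
Note that $[BF]\le\|B\|_\infty[F]+\|F\|_\infty[B]$, and $[f\circ F]\le\operatorname{Lip}(f)[F]$.

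For a kernel $k$ let $k_t(x)=t^{1-n}k(x/t)$. Fix a radial mollifier $\theta\ge0$ supported in the unit ball, and put $g_t=\theta_t*g$. With $\hat f(\xi)=\int f\exp(-ix\cdot\xi)\,dx$, define
$$d\mu=(2\pi)^{1-n}|\widehat{\eta\nabla g}|^2d\xi,\qquad e(t)=\int\min\Big\{t|\xi|,\frac1{t|\xi|}\Big\}d\mu,\qquad E(t)=\int_0^te(s)\frac{ds}s.$$
The measure $\mu$ is finite. The function $E(t)$ is the $\mu$-integral of the function equal to $t|\xi|$ for $t|\xi|\le1$, and to $2-1/(t|\xi|)$ otherwise. In particular $e\le E$, $E(t)\to0$ as $t\to0$, and $e$ is integrable with respect to $dt/t$.

**Lemma 4.** (i) *There are vector fields $P_t,S_t$ such that $g-g_t=t^2\operatorname{div}P_t$ and $\partial_tg_t=t\operatorname{div}S_t$, and*
$$\|t\nabla^2g_t\|^2+\|\partial_tg_t\|^2+\|t\nabla\partial_tg_t\|^2+\|t^{-1}(g-g_t)\|^2\le Ce(t)+O(t),\tag{3.2}$$
$$t\big([\nabla g_t]^2+[t\nabla^2g_t]^2+[P_t]^2+[S_t]^2\big)\le Ce(t)+O(t),\tag{3.3}$$
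$$\|\nabla g-\nabla g_t\|^2\le CE(t)+O(t).\tag{3.4}$$
*All the functions on the left are bounded by $C\ell$. Those in (3.3) have gradients bounded by $C\ell/t$.*

(ii) *Let $B,F$ be uniformly $O(1)$, and let $T$ be a smooth map with $|T(x)-x|\le t$ and $|\nabla T-I|\le1/2$. Then $\|F\circ T\|^2\le C\|F\|^2+O(t)$. If $B,F$ are also Lipschitz and $t\nabla F=O(1)$, then*
$$[F\circ T]^2\le C[F]^2+O(1),\qquad\Big|t\int\zeta B\,\partial_iF\Big|\le Ct\big([B]^2+[F]^2\big)+O(t).\tag{3.5}$$

*Proof.* For bounded $F$, the seminorm $[F]$ differs by $O(\|F\|_\infty)$ from the Gagliardo $\dot H^{1/2}$ seminorm of $\eta F$. This follows from
$$\eta(x)F(x)-\eta(x')F(x')=\eta(x)(F(x)-F(x'))+(\eta(x)-\eta(x'))F(x').$$

(i) Let $k_1$ be the fundamental solution of $\Delta$ minus its convolution with $\theta$, so that $\Delta k_1=\delta_0-\theta$. Let $k_2\in C_c^\infty$ be the radial function with $\nabla k_2=-x\theta$. Both are supported in the closed unit ball, belong to $W^{1,1}$, and satisfy $|\hat k_i|\le C(1+|\xi|)^{-2}$. We take $P_t=(k_1)_t*\nabla g$ and $S_t=(k_2)_t*\nabla g$.

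Every component of the functions in (3.2) and (3.3) is then a sum of terms $k_t*\partial_ig$, with $k\in L^1$ compactly supported. In (3.2) we have $|\hat k|\le C\min\{|\xi|,|\xi|^{-1}\}$. In (3.3) we have $k\in W^{1,1}$, so $|\hat k|\le C\min\{1,|\xi|^{-1}\}$. The commutator
$$\eta\,(k_t*\partial_ig)-k_t*(\eta\,\partial_ig)$$
is $O(t)$ and supported in a fixed compact set. If $k\in W^{1,1}$, its gradient is $O(1)$. Plancherel's theorem now gives (3.2) and (3.3). It also gives (3.4), since $|1-\hat\theta|^2\le C\min\{|\xi|,1\}$.

(ii) For the bounds on $F\circ T$, change variables. The function $\zeta\circ T^{-1}-\zeta$ is $O(t)$ and supported in a fixed compact set, and $\int|F(x)-F(x')|^2|x-x'|^{-n}dx'=O(1/t)$. For the last bound, write $\int\zeta B\,\partial_iF=\int\eta B\,\partial_i(\eta F)+O(1)$ and use the duality between $\dot H^{1/2}$ and $\dot H^{-1/2}$. $\square$

We use the coordinates $(x,t)\mapsto(x,t+g_t(x))$ of Dahlberg, Kenig and Stein (see [KP]). Let $\rho$ be the coordinate $t$ regarded as a function of $(x,y)$. Put
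$$w=\nabla g_t,\quad j=\partial_tg_t,\quad J=1+j,\quad A=\sqrt{1+|w|^2},\quad A_0=\sqrt{1+|\nabla g|^2}.$$
Then $dx\,dy=J\,dx\,dt$, $\nabla\rho=J^{-1}(-w,1)$ and $d\le2t$. Functions on $\Omega$ are evaluated at $(x,t+g_t(x))$, and integrals are with respect to $x$ unless indicated otherwise.

The following lemma is the key estimate.

**Lemma 5.** *For $\ell$ small,*
$$\Big|\int\zeta J|\nabla\rho|^p-\int\zeta A_0^p\Big|\le CE(t)+O(t).\tag{3.6}$$
*For every $\Lambda>0$ there is $\ell_0(n,p,\Lambda)>0$ with the following property. If $\ell\le\ell_0$, there is a continuous function $\gamma(t)=O(e(t)+t)$ such that*
$$c_p\int\zeta J\Big(\frac{t^p}{d^p}-|\nabla\rho|^p\Big)\ge\gamma(t),\qquad\int_0^t\gamma(s)\frac{ds}s\ge\Lambda E(t)+O(e(t)+t).\tag{3.7}$$

*Proof.* **Step 1.** Since $j=t\operatorname{div}S_t$, (3.3) and (3.5) give
$$\Big|\int\zeta A^pj\Big|\le Ce+O(t).\tag{3.8}$$
We have $J|\nabla\rho|^p=A^pJ^{1-p}$ and $|J^{1-p}-1+(p-1)j|\le Cj^2$. Therefore
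$$\Big|\int\zeta J|\nabla\rho|^p-\int\zeta A^p\Big|\le Ce+O(t).\tag{3.9}$$
Next, integration by parts gives
$$t\frac d{dt}\int\zeta A^p=-p\int t\operatorname{div}(\zeta A^{p-2}w)\,j.$$
By (3.2) this is at most $Ce+O(t)$ in modulus. Integrating in $t$ proves (3.6).

**Step 2.** Let $\kappa>0$ be small and assume $\ell\le\kappa^2$. Constants $C$ will not depend on $\kappa$. Put
$$\bar e=e(t)+e(\kappa t),\qquad q=\nabla g_{\kappa t}-\nabla g_t,\qquad v=A^{-2}w+q,\qquad T_s(x)=x+stv(x),$$
for $0\le s\le1$. Then $|v|\le3\ell$ and $|t\nabla v|\le C\ell/\kappa\le1/2$, so Lemma 4(ii) applies to $T_s$.

We bound $d$ by the distance to the boundary point above $T_1x$. With $r=t^{-1}(g\circ T_1-g_t)-w\cdot v$, this gives
$$\frac{d^2}{t^2}\le|v|^2+(1-w\cdot v-r)^2=A^{-2}(1-2r)+|q|^2+(w\cdot q+r)^2.$$
Since $a^{-p/2}\ge1-\frac p2(a-1)$ for $a>0$, we obtain
$$\frac{t^p}{d^p}\ge A^p\Big(1+pr-\frac p2A^2\big(|q|^2+(w\cdot q+r)^2\big)\Big).\tag{3.10}$$
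By Taylor's formula, $r=|q|^2+r_1+r_2+r_3+r_4$, where
$$\begin{aligned}
r_1&=t^{-1}(g-g_{\kappa t})\circ T_1=\kappa^2t\,(\operatorname{div}P_{\kappa t})\circ T_1,\\
r_2&=t\int_0^1(1-s)\,(\nabla^2g_{\kappa t}\circ T_s)v\cdot v\,ds,\\
r_3&=t^{-1}(g_{\kappa t}-g_t)=t\operatorname{div}(P_t-\kappa^2P_{\kappa t}),\\
r_4&=A^{-2}w\cdot q=A^{-2}w\cdot t\nabla r_3.
\end{aligned}$$
By (3.2) and Lemma 4(ii), $\|r_i\|^2\le C\bar e+O(t)$ for $i=1,2,3$. Also $|q|^2+|r_4|\le C\ell|q|$. Hence
$$\|r\|^2\le C\bar e+C\ell^2\|q\|^2+O(t).\tag{3.11}$$

**Step 3.** We claim that
$$\Big|\int\zeta A^pr_i\Big|\le C\bar e+O(t),\qquad i=1,\dots,4.\tag{3.12}$$
For $r_4$, integrate by parts and use (3.2). For $r_3$, use (3.3) and (3.5).

For the other two terms put $M_s=(\nabla T_s)^{-1}$, so that $(\partial_kf)\circ T_s=\sum_i(M_s)_{ik}\,\partial_i(f\circ T_s)$. Applying (3.3) at the scales $t$ and $\kappa t$ gives
$$t\big([P_{\kappa t}]^2+[\nabla g_{\kappa t}]^2+[v]^2\big)\le C\kappa^{-1}\bar e+O(t),\qquad t[M_s]^2\le C\kappa^{-3}\bar e+O(t).$$
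The integral of $\zeta A^pr_1$ is a sum of terms $t\int\zeta B\,\partial_iF$ with
$$B=\kappa^{3/2}A^p(M_1)_{ik},\qquad F=\kappa^{1/2}(P_{\kappa t})_k\circ T_1.$$
The integral of $\zeta A^pr_2$ is an integral in $s$ of such sums, with
$$B=\kappa^{-1/2}A^pv_kv_l(M_s)_{ik},\qquad F=\kappa^{1/2}(\partial_lg_{\kappa t})\circ T_s.$$
In the second case $[B]\le C\kappa^{-1/2}\ell\,([w]+[v]+[M_s])$, and $\ell^2\kappa^{-4}\le1$. So in both cases $t([B]^2+[F]^2)\le C\bar e+O(t)$, and (3.12) follows from (3.5).

Now multiply (3.10) by $\zeta J$ and integrate. We use (3.8), (3.9), (3.11), (3.12) and $2|jr|\le j^2+r^2$. The coefficient of $\|q\|^2$ is at least $p-p/2-C\ell$. Hence, for $\kappa$ small,
$$\int\zeta J\Big(\frac{t^p}{d^p}-|\nabla\rho|^p\Big)\ge\frac p4\|q\|^2-C\bar e-C't,\tag{3.13}$$
with $C'$ independent of $t$. Let $\gamma$ be $c_p$ times the right-hand side.

**Step 4.** By the commutator bound in Lemma 4,
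$$\|q\|^2=\int|\hat\theta(\kappa t\xi)-\hat\theta(t\xi)|^2d\mu+O(t).$$
Together with $e(\kappa t)\le e(t)/\kappa$, this shows that $\gamma=O(e+t)$.

Choose $K>1$, depending only on $\theta$, such that $\hat\theta\ge3/4$ for $|\xi|\le1/K$ and $|\hat\theta|\le1/4$ for $|\xi|\ge K$. Assume $\kappa<K^{-2}$. If $K\le s|\xi|\le1/(K\kappa)$, then $|\hat\theta(\kappa s\xi)-\hat\theta(s\xi)|\ge1/2$. When $|\xi|\ge1/(\kappa t)$, all these values of $s$ lie in $]0,t[$. Thus
$$\int_0^t\|q(\cdot,s)\|^2\frac{ds}s\ge\frac14\log\frac1{K^2\kappa}\;\mu\Big\{|\xi|\ge\frac1{\kappa t}\Big\}+O(t).$$
On the other hand,
$$E(t)\le2\mu\Big\{|\xi|\ge\frac1{\kappa t}\Big\}+\frac2\kappa e(t),\qquad\int_0^t\bar e\,\frac{ds}s\le2E(t).$$
Therefore
$$\int_0^t\gamma\,\frac{ds}s\ge\Big(c\log\frac1\kappa-C\Big)E(t)+O(e(t)+t).$$
It remains to choose $\kappa$ small in terms of $n,p,\Lambda$ and to set $\ell_0=\kappa^2$. $\square$

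**Proposition 6.** *There is $\ell_0=\ell_0(n,p)>0$ with the following property. If $\ell\le\ell_0$ and $u\in C^1(\Omega)$ is a positive weak solution of $-\Delta_pu\ge c_pu^{p-1}/d^p$, then*
$$\int_\Omega\frac{u^p}{d^p}=\infty\qquad\text{and}\qquad\int_0^1E(t)^2\frac{dt}t<\infty.$$

*Proof.* We apply Lemma 5 with a value $\Lambda=\Lambda(n,p)$ fixed below. Put
$$z=t\nabla\log u,\quad z_0=\alpha\nabla\rho,\quad Z=|z|^{p-2}z,\quad Z_0=|z_0|^{p-2}z_0,\quad\delta=|z-z_0|,$$
and
$$\mathcal B=\mathcal B(z_0,z),\qquad\mathcal D(t)=\int\zeta J\mathcal B,\qquad\Phi(t)=\int\zeta J\,Z\cdot\nabla\rho.$$
Since $c\le|z_0|\le C$, (2.2) gives $\mathcal B\ge c\delta^2$ for $\delta\le1$, and $\mathcal B\ge c\delta^p$ for $\delta\ge1$. Let $\nu=\min\{2,p'\}>1$. Considering the two cases separately, we get
$$|Z-Z_0|\le C(\mathcal B^{1/2}+\mathcal B^{1/\nu}),\qquad|z|^p+\delta^p\le C(1+\mathcal B),\qquad a\delta\le C(a^2+\mathcal B)\ \text{ for }0\le a\le1,\tag{3.14}$$
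$$\big|(Z-Z_0)\cdot z_0-(p-1)|z_0|^{p-2}z_0\cdot(z-z_0)\big|\le C\mathcal B.\tag{3.15}$$

**Step 1. A Riccati inequality.** As in Picone's identity, we test the inequality for $u$ with $u^{1-p}\rho^{p-1}\zeta\chi(\rho)$, where $0\le\chi\in C_c^1(]0,t_0[)$ and $t_0$ is small. Since
$$(p-1)|z|^p-(p-1)Z\cdot\nabla\rho=\mathcal B-c_p|\nabla\rho|^p,$$
we obtain, in the sense of distributions,
$$-t\Phi'\ge\mathcal D+c_p\int\zeta J\Big(\frac{t^p}{d^p}-|\nabla\rho|^p\Big)-t\int J\,Z\cdot(\nabla\zeta,0).$$
By (3.1) and (3.14), the last term is $O(t(1+\mathcal D))$. Subtracting a multiple of $t$ from $\gamma$ does not affect (3.7). After doing so, the continuous function
$$\Psi(t)=\Phi(t)+\int_0^t\gamma\,\frac{ds}s-\alpha^{p-1}\int\zeta A_0^p$$
satisfies $-t\Psi'\ge\mathcal D/2$ for small $t$. Set
$$Y(t)=\int\zeta J(Z-Z_0)\cdot\nabla\rho=\Phi(t)-\alpha^{p-1}\int\zeta J|\nabla\rho|^p.$$
By (3.6), $Y-\Psi\to0$ as $t\to0$. By (3.14) and Hölder's inequality,
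$$Y=O(\mathcal D^{1/2}+\mathcal D^{1/\nu}).\tag{3.16}$$

We claim that $\Psi\le0$. Otherwise, as $\Psi$ is non-increasing, $Y\ge\Psi/2$ and $\Psi$ is bounded away from zero on some interval $]0,t_1]$. By (3.16), $\mathcal D\ge2c'\Psi^\nu$ on that interval, for some $c'>0$. The function $f(t)=\Psi(t_1)+c'\int_t^{t_1}\Psi^\nu\,ds/s$ then satisfies $f\le\Psi$ and $-tf'\ge c'f^\nu$. Hence $f(t_1)^{1-\nu}\ge c'(\nu-1)\log(t_1/t)$ for all $t<t_1$, which is impossible.

The claim, together with (3.6) and (3.7), gives
$$\int_0^{t_0}\mathcal D\,\frac{dt}t<\infty,\qquad Y\le-(\Lambda-C)E+O(e+t).\tag{3.17}$$
We take $\Lambda\ge C+1$. Since $E$ and $e$ are bounded, (3.16) and (3.17) imply $E^2=O(\mathcal D+e+t)$. This proves the second assertion.

**Step 2. A lower bound for $u$.** Put $h(x,t)=\log\big(t^{-\alpha}u(x,t+g_t(x))\big)$. Then
$$z-z_0=(t\nabla_xh,0)+t\partial_th\,\nabla\rho,$$
so $|t\nabla_xh|+|t\partial_th|\le C\delta$. By (3.15),
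$$\frac{Y}{(p-1)\alpha^{p-2}}=\int\zeta\Big(A^pJ^{1-p}\,t\partial_th-A^{p-2}J^{2-p}\,w\cdot t\nabla_xh\Big)+O(\mathcal D).$$
Replace $J$ by $1$ and, in the first term, $A^p$ by $A_0^p$. By (3.2), (3.4) and (3.14), the error is at most
$$C\int\zeta\big(|j|+|\nabla g-w|\big)\delta\le CE+O(\mathcal D+t).$$
Define
$$\bar h(t)=\int\zeta A_0^p\,h,\qquad b=\zeta A^{p-2}w,\qquad\Theta(t)=\int b\cdot t\nabla_xh.$$
We now fix $\Lambda$ so large that (3.17) absorbs the term $CE$. This yields
$$t\bar h'\le\Theta+O(\mathcal D+e+t).$$

To treat $\Theta$ we use a device familiar from [KP]. Differentiating $\Theta=-t\int h\operatorname{div}b$ gives
$$t\Theta'=\Theta+\int t\partial_tb\cdot t\nabla_xh-\int t\operatorname{div}b\;t\partial_th=\Theta+O(\mathcal D+e+t),$$
by (3.1), (3.2) and (3.14). Thus $t(\bar h-\Theta)'\le O(\mathcal D+e+t)$. The right-hand side is integrable with respect to $dt/t$, so $\bar h-\Theta$ is bounded below as $t\to0$.

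Since $\Theta=O(1+\mathcal D)$, the function $\bar h$ is bounded below on $\{t<t_0:\mathcal D(t)\le1\}$. By Jensen's inequality, $\int\zeta\exp(ph)$ is bounded away from zero on this set. By (3.17), the set has infinite measure with respect to $dt/t$. Finally, $d\le2t$ and $\alpha p=p-1$, so
$$\int_\Omega\frac{u^p}{d^p}\ge c\int_0^{t_0}\int\zeta\exp(ph)\,dx\,\frac{dt}t=\infty.\qquad\square$$

**Theorem 7.** *Let $p\in\,]1,\infty[$ and let $\Omega$ be a bounded domain of class $C^1$. The Hardy quotient has a minimizer in $W_0^{1,p}(\Omega)$ if and only if $H_p(\Omega)<c_p$.*

*Proof.* If $H_p(\Omega)<c_p$, apply Lemmas 2 and 3. Suppose that $H_p(\Omega)=c_p$ and that $u$ is a minimizer. Then $|u|$ is a positive $C^1$ solution of (2.1) with $\lambda=c_p$, and $u/d\in L^p(\Omega)$. Near any boundary point, $\partial\Omega$ is a graph with Lipschitz constant at most $\ell_0$. This contradicts Proposition 6. $\square$

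**Corollary 8.** *Let $\Omega$, $g$, $\eta$ be as at the beginning of this section, with $\operatorname{Lip}(g)<\ell_0$. There is $g_*\in C^1(\mathbb R^{n-1})$, supported in $\operatorname{supp}\eta$, such that replacing $g$ by $g+sg_*$ in $U$ gives a domain with $H_p<c_p$, for all small $s$ with at most one exception.*

*Proof.* Put $\mathcal N(g)=(\int_0^1E^2\,dt/t)^{1/4}\in[0,\infty]$. This functional is subadditive, absolutely homogeneous, and lower semicontinuous in the $C^1$ norm.

The functions $g^k=k^{-1}\eta\sin(kx_1)$ are bounded in $C^1$. The associated measures $\mu_k$ have total masses tending to a positive limit, and they tend to zero on bounded sets. Since $E(t)\ge\mu\{|\xi|\ge1/t\}$, Fatou's lemma gives $\mathcal N(g^k)\to\infty$. By the uniform boundedness principle, $\mathcal N(g_*)=\infty$ for some $g_*\in C^1$ supported in $\operatorname{supp}\eta$.

Then $\mathcal N(g+sg_*)=\infty$ for all $s$ but at most one. For the corresponding domains with $s$ small, Proposition 6 shows that (2.1) has no positive solution with $\lambda=c_p$. Hence $H_p<c_p$. $\square$

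## 4 Differentiability of the Hardy constant

We say that $H_p$ is *strictly differentiable at $\Omega$*, with differential $L$, if $L$ is linear, $\|L\|<\infty$, and
$$H_p(\Omega_{\psi_1})-H_p(\Omega_{\psi_0})=L[\psi_1-\psi_0]+o\big(\operatorname{Lip}(\psi_1-\psi_0)\big)$$
as $\operatorname{Lip}(\psi_0)+\operatorname{Lip}(\psi_1)\to0$. The case $\psi_0=0$ is Fréchet differentiability with respect to Lipschitz perturbations.

The next lemma adapts the two-sided comparison of [BL], with minimizing sequences in place of minimizers.

**Lemma 9.** *Let $L$ be linear with $\|L\|<\infty$. Suppose that*
$$\|L_{u_k}-L\|\to0\qquad\text{and}\qquad\int_\Omega\beta_{\sigma_k}\frac{u_k^p}{d^p}\to0\tag{4.1}$$
*whenever $\sigma_k\to0$ and $u_k$ is a normalized minimizing sequence of non-negative Lipschitz functions with compact support in $\Omega$. Then $H_p$ is strictly differentiable at $\Omega$, with differential $L$.*

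*Proof.* Let $\operatorname{Lip}(\psi_0^k),\operatorname{Lip}(\psi_1^k)\le\sigma_k\to0$ and $\epsilon_k=\operatorname{Lip}(\psi_1^k-\psi_0^k)$. By translation invariance we may assume $\epsilon_k>0$. Choose normalized, non-negative, compactly supported Lipschitz functions $u_k$ with $R_{\psi_0^k}[u_k]\le H_p(\Omega_{\psi_0^k})+\epsilon_k^2$. By (2.4), they form a minimizing sequence for $H_p(\Omega)$. Lemma 1 and (4.1) give
$$H_p(\Omega_{\psi_1^k})-H_p(\Omega_{\psi_0^k})\le R_{\psi_1^k}[u_k]-R_{\psi_0^k}[u_k]+\epsilon_k^2=L[\psi_1^k-\psi_0^k]+o(\epsilon_k).$$
Exchanging $\psi_0^k$ and $\psi_1^k$ gives the reverse inequality. $\square$

**Theorem 10.** *Let $p\in\,]1,\infty[$ and let $\Omega$ be any bounded domain with $0<H_p(\Omega)<H_p^\infty(\Omega)$. Let $u$ be its positive normalized minimizer. Then $H_p$ is strictly differentiable at $\Omega$, with differential $L_u$ given by (2.5).*

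*Moreover, for $\operatorname{Lip}(\psi)$ small, $\Omega_\psi$ has a positive normalized minimizer $v_\psi$, and $v_\psi\circ(I+\psi)\to u$ in $W_0^{1,p}(\Omega)$ as $\operatorname{Lip}(\psi)\to0$.*

*Proof.* By Lemma 2(i), every sequence as in Lemma 9 satisfies $\nabla u_k\to\nabla u$ and $u_k/d\to u/d$ in $L^p$. Since $|V[\psi]|\le\operatorname{Lip}(\psi)$, we get $\|L_{u_k}-L_u\|\to0$. The second limit in (4.1) follows from dominated convergence.

By (2.4), the gap persists for $\Omega_\psi$, so $v_\psi$ exists. Also by (2.4), the functions $v_\psi\circ(I+\psi)$ are minimizing for $H_p(\Omega)$ as $\operatorname{Lip}(\psi)\to0$, and they are normalized up to factors tending to $1$. Lemma 2(i) applies again. $\square$

**Lemma 11.** *If $\Omega$ is a bounded $C^1$ domain with $H_p(\Omega)=c_p$, then (4.1) holds with $L=0$.*

*Proof.* By Theorem 7 and Lemma 2(ii), $u_k\to0$ in $L^p(\Omega)$. Take an $\ell$-partition. Then $\|u_k\nabla\chi_i\|_p\to0$ for each $i$. As $\sum\chi_i^p=1$, it follows that
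$$\Big\|L_{u_k}-\sum_iL_{\chi_iu_k}\Big\|\to0,\qquad\sum_iQ[\chi_iu_k]\to0.$$
Since $Q\ge0$, each $Q[\chi_iu_k]$ tends to zero. For $i=0$ we have $\chi_0u_k/d\to0$ in $L^p$, hence $\chi_0u_k\to0$ in $W_0^{1,p}$. Together with (2.6), this shows that
$$\limsup_k\int_\Omega\beta_{\sigma_k}\frac{u_k^p}{d^p}\le C\sqrt\ell.\tag{4.2}$$

Now fix $i\ge1$ and use the notation of Lemma 3. Put
$$v=\chi_iu_k,\qquad M=\int\frac{v^p}{d^p},\qquad a=\frac{\alpha v}t\mathbf e_n,\qquad\mathcal E=\int|\nabla v-a|\,(|\nabla v|+|a|)^{p-1}.$$
By (2.2) and homogeneity, for each $\varepsilon>0$ the last integrand is at most $\varepsilon|a|^p+C_\varepsilon\mathcal B(\nabla v,a)$. So (2.7) gives
$$\mathcal E\le\varepsilon M+C_\varepsilon\big(Q[v]+C\ell M\big).\tag{4.3}$$

Let $\operatorname{Lip}(\psi)\le1$ and $W=t^{-1}\big(\psi_n(x,y)-\psi_n(x,g(x))\big)$. Then $|W|\le1$, and $|V[\psi]-W|\le C\sqrt\ell$ by (2.6). In $L_v[\psi]$, replace $\nabla v$ by $a$, $d$ by $t$, and $V[\psi]$ by $W$. The divergence terms cancel, because $|a|^p=c_pv^p/t^p$. We obtain
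$$\Big|L_v[\psi]-pc_p\int\frac{v^p}{t^p}(W-\partial_y\psi_n)\Big|\le C(\mathcal E+\sqrt\ell\,M).$$
Since $W-\partial_y\psi_n=-t\,\partial_yW$, integration by parts gives
$$\int\frac{v^p}{t^p}(W-\partial_y\psi_n)=p\int W\Big(\frac vt\Big)^{p-1}\Big(\partial_yv-\frac{\alpha v}t\Big),$$
which is at most $C\mathcal E$ in modulus.

We sum over $i$ and use (4.3). The quantities $M$ add up to at most $1$, so
$$\limsup_k\|L_{u_k}\|\le C\big(\varepsilon+C_\varepsilon\ell+\sqrt\ell\big).$$
Let $\ell\to0$ here and in (4.2), and then let $\varepsilon\to0$. $\square$

For a bounded $C^1$ domain $\Omega$, consider the open subset of $C^1(\overline\Omega;\mathbb R^n)$ given by
$$\mathcal A_\Omega=\{\phi\in C^1(\overline\Omega;\mathbb R^n):\ \phi\text{ is injective and }\det\nabla\phi\ne0\text{ on }\overline\Omega\}.$$

**Theorem 12.** *Let $p\in\,]1,\infty[$ and let $\Omega$ be a bounded domain of class $C^1$. Then $H_p$ is strictly differentiable at $\Omega$, and the map $H(\phi)=H_p(\phi(\Omega))$ is continuously Fréchet differentiable on all of $\mathcal A_\Omega$.*

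*If $H(\phi)=c_p$, then $dH(\phi)=0$. If $H(\phi)<c_p$, then*
$$dH(\phi)[\psi]=\int_{\phi(\Omega)}\Big(|\nabla v|^p\operatorname{div}\omega-p|\nabla v|^{p-2}\nabla v\,\nabla\omega\,(\nabla v)^t\Big)+H(\phi)\int_{\phi(\Omega)}\frac{v^p}{d_{\phi(\Omega)}^p}\big(pV[\omega]-\operatorname{div}\omega\big).$$
*Here $\omega=\psi\circ\phi^{-1}$, $v$ is the positive normalized minimizer on $\phi(\Omega)$, and $V$ is taken relative to $\phi(\Omega)$.*

*Proof.* If $H_p(\Omega)<c_p$, strict differentiability follows from Lemma 3 and Theorem 10. If $H_p(\Omega)=c_p$, it follows from Lemmas 9 and 11, with differential zero.

Each $\phi\in\mathcal A_\Omega$ is bi-Lipschitz, and $\phi(\Omega)$ is a bounded $C^1$ domain. Moreover $\phi+\psi=(I+\omega)\circ\phi$, with $\operatorname{Lip}(\omega)\le C_\phi\|\psi\|_{C^1}$. Applying the first assertion to $\phi(\Omega)$ gives differentiability at $\phi$ and the stated formulas.

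It also gives, for each $\varepsilon>0$, a neighbourhood of $\phi$ on which $H-dH(\phi)$ is $\varepsilon$-Lipschitz. Hence $\|dH(\phi')-dH(\phi)\|\le\varepsilon$ for all $\phi'$ in that neighbourhood, and $dH$ is continuous. $\square$

**Remark.** Corollary 8 shows that $\{H<c_p\}$ is dense in $\mathcal A_\Omega$. Indeed, the perturbation used there is induced by $I+s\,g_*(x)\chi(y)\mathbf e_n$, with a cut-off function $\chi$. So $H$ is not locally constant near any point where $H=c_p$, although its differential vanishes there.

## 5 Failure of differentiability on Lipschitz domains

We shall use the following observation. Suppose that each compact subset of a domain $G$ lies in $G_k$ for $k$ large, and that $d_{G_k}\to d_G$ uniformly on it. Testing with a fixed function in $C_c^\infty(G)$ shows that
$$H_p(G)\ge\limsup_kH_p(G_k).\tag{5.1}$$

**Theorem 13.** *Let $n\ge2$, $p\in\,]1,\infty[$ and $\ell>0$. There exist a bounded Lipschitz domain $\Omega$ and $\psi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ such that $t\mapsto H_p(\Omega_{t\psi})$ is not differentiable at $t=0$. The boundary of $\Omega$ is of class $C^1$ except at two points, near which it is a graph with Lipschitz constant at most $\ell$.*

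*Proof.* **Step 1. A model.** Apply Corollary 8 to the half-space and multiply $g_*$ by a small constant. We obtain $g_*\in C^1$, supported in the unit ball and with $\operatorname{Lip}(g_*)\le\min\{\ell,1/2\}$, such that
$$\mathcal C_a=\{y>ag_*(x)\},\qquad\lambda(a)=H_p(\mathcal C_a)$$
satisfy $\lambda(1)<c_p=\lambda(0)$. By (2.4), $\lambda$ is Lipschitz on $[0,1]$. So there is $a\in\,]0,1[$ at which $\lambda'(a)$ exists and is negative. Choose $a_k\uparrow a$ with $\lambda(a_k)>\lambda(a)$. Note that $\lambda(a)<c_p$.

**Step 2. The domain.** Let $\Omega_0$ be a smooth bounded convex domain which coincides with $\{y>0\}$ in $B(0,4)$. Put $X^\pm=\pm\mathbf e_1$. Choose points $X_k\in\{y=0\}$ with $X_{2k}\to X^+$ and $X_{2k+1}\to X^-$, and disjoint closed balls $\overline B(X_k,r_k)\subset B(0,2)\setminus\{X^\pm\}$.

We obtain $\Omega_k$ from $\Omega_{k-1}$ by replacing it, inside $B(X_k,r_k)$, with $X_k+\epsilon_k\mathcal C_{a_k}$. We claim that $\epsilon=\epsilon_k\le r_k/k$ can be chosen so that $H_p(\Omega_k)>\lambda(a)$. This inequality holds for $k=0$, and we argue by induction.

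Choose $\chi_1^p+\chi_2^p=1$ with $\chi_1=1$ for $|X-X_k|\le\epsilon^{1/2}$, $\chi_1=0$ for $|X-X_k|\ge\epsilon^{1/4}$, and
$$|\nabla\chi_i|\le\frac C{|X-X_k|\,|\log\epsilon|}.$$
The domains $\Omega_k$ and $\Omega_{k-1}$ differ only in $B(X_k,2\epsilon)$. So, for $\epsilon$ small:

- on the support of $\chi_1$, the function $d_{\Omega_k}$ is the distance function of $X_k+\epsilon\mathcal C_{a_k}$;
- on the support of $\chi_2$, we have $(1-2\sqrt\epsilon)\,d_{\Omega_{k-1}}\le d_{\Omega_k}\le2|X-X_k|$.

Hence (2.3) gives
$$H_p(\Omega_k)^{1/p}\ge(1-2\sqrt\epsilon)\min\{\lambda(a_k),H_p(\Omega_{k-1})\}^{1/p}-\frac C{|\log\epsilon|},$$
and the claim follows.

Let $\Omega$ be the domain obtained by making all the replacements. It has the stated regularity, and $H_p(\Omega)\ge\lambda(a)$ by (5.1).

**Step 3. The perturbation.** Take $\psi\in C_c^\infty$ with $\psi(x,y)=\pm y\,\mathbf e_n$ near $X^\pm$, and let $|t|$ be small. The domains $\epsilon_k^{-1}(\Omega_{t\psi}-X_k)$ all have Hardy constant $H_p(\Omega_{t\psi})$. For large $k$ they coincide with $\mathcal C_{a_k(1\pm t)}$ in balls of radii tending to infinity, the sign depending on the parity of $k$. By (5.1),
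$$H_p(\Omega_{t\psi})\le\min\{\lambda(a+at),\lambda(a-at)\}=\lambda(a)-a|\lambda'(a)|\,|t|+o(t).$$
Taking $t=0$ shows that $H_p(\Omega)=\lambda(a)$. The last inequality then rules out differentiability at $t=0$. $\square$

In particular, the gap assumption in Theorem 10 cannot be omitted once the boundary is not of class $C^1$.
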